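\documentclass[reqno,10pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools,enumitem}
\usepackage[text={32pc,610pt},centering]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ass}[thm]{Assumption}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Zd}{\mathbb Z^d}
\newcommand{\R}{\mathbb R}
\newcommand{\Rd}{\mathbb R^d}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\w}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{\mathcal E}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cB}{\mathcal B}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\D}{\mathrm D}
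\newcommand{\one}{\mathbf 1}
\newcommand{\he}{\hat e}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[Sharp criteria for homogenization of the RCM]{Necessary and sufficient conditions for homogenization of the random conductance model with degenerate weights and unbounded-range jumps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize almost-sure homogenization of the Poisson equation, and with it of the Dirichlet spectrum, for the Laplace operator with random conductances on a growing box in $\Zd$. Nearest-neighbor conductances are positive and jumps may have any length.

For stationary ergodic conductances with a finite second moment, and under a weaker assumption as well, homogenization holds if and only if no set of vanishing density has a Dirichlet eigenvalue of diffusive or smaller order.

For independent conductances and $d\ge2$ we make no moment assumption and obtain an explicit criterion. Homogenization holds if and only if $\E[(\sum_z\w_{0,z})^{-d/2}]$ and $\sum_z|z|^2\,\E[\w_{0,z}\wedge r(z)^{-1}]$ are finite, where $r(z)=\log(1+|z|)$ for $d=2$ and $r(z)=1$ for $d\ge3$.

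The proofs use a pointwise Poincar\'e inequality, directed paths towards a percolation cluster, and a random deformation of the lattice that contracts the strong edges.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
A disordered conductor can fail to look homogeneous on large scales for two opposite reasons. Weak edges may isolate a small region, which then carries a low-lying Dirichlet eigenfunction. Strong or long edges may short-circuit the medium, so that all eigenvalues leave the diffusive scale. It is customary to exclude both effects by moment conditions. In this paper we ask what exactly has to be excluded.

Our starting point is the work of Flegel, Heida and Slowik \cite{FHS19} on stationary ergodic conductances of unbounded range. They prove almost-sure homogenization of the Poisson equation and of the Dirichlet spectrum under two conditions: the second moment
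\begin{equation}\label{eq:second}
\E\Big[\sum_{z\in\Zd}\w_{0,z}|z|^2\Big]
\end{equation}
is finite, and a local resistance has a finite moment of some order $q>d/2$ (of order $1$ if $d=1$). For bounded range, $q=d/2$ suffices by the results of Neukamm, Sch\"affner and Schl\"omerkemper \cite{NSS17}. The question of the optimal conditions for unbounded range is left open in \cite[Remark 2.6]{FHS19}.

We give two answers. For ergodic conductances, Theorem \ref{thm:erg} shows that homogenization is equivalent to the absence of traps. It needs no lower moment condition, and it replaces the finiteness of \eqref{eq:second} by a weaker assumption. For independent conductances and $d\ge2$, Theorem \ref{thm:ind} gives a necessary and sufficient condition in terms of the laws of the single edges. The finiteness of \eqref{eq:second} turns out not to be necessary, and in the plane the correct condition contains a logarithm.

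Let us mention the closest further work. Faggionato \cite{Fag23} homogenizes the massive equation on the whole space when \eqref{eq:second} is finite, without any condition on the lower tails. Traps are invisible in her result, which does not give convergence of the Dirichlet eigenvalues. Bokredenghel and Heida \cite{BH23} give sufficient conditions for the Dirichlet problem on point processes. For i.i.d.\ nearest-neighbor conductances, Flegel \cite{Fle18} found the integral test for single-site traps, and it is known that the invariance principle needs no moment condition \cite{BD10,ABDH13}. For long-range models, the invariance principle is proved in \cite{BCKW21} under conditions stronger than the finiteness of \eqref{eq:second}. For long-range percolation, Crawford and Sly \cite{CS13} found diffusive behavior with an infinite second moment in $d=1$, and Mitsche and Scali \cite{MS26} prove diffusive mixing for decay exponents $s>\min(2d,d+2)$. Independent conductances comparable to $|z|^{-d-2}$ are superdiffusive \cite{BD26,CGW26}.

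Several of our tools are borrowed. The corrector is classical \cite{Bis11}, the weighted Sobolev inequality is that of \cite{ADS16,FHS19}, and we conclude by $\Gamma$-convergence as in \cite{NSS17}. Joining badly connected sites to a percolation cluster is an idea from \cite{BKM15,Fle18}, and treating large conductances by percolation arguments goes back to \cite{BD10,ABDH13}. Inequality \eqref{eq:hajlasz} is of the type introduced by Haj{\l}asz \cite{Haj96}. Centered long-range conductances are routed through nearest-neighbor edges also in \cite{BD26}. The main new steps are the derivation of compactness from the absence of traps (Section \ref{sec:compact}), the directed paths of Section \ref{sec:paths}, and the deformation of Section \ref{sec:embed}.

\subsection{Model and notation}
Let $(\Omega,\mathcal F,\P)$ be a probability space with a measure-preserving action $(\tau_x)_{x\in\Zd}$. For a random variable $Y$ we write $Y_x=Y\circ\tau_x$. Each edge $e=\{x,x+z\}$, $z\ne0$, carries a conductance
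\[
\w(e)=\w_{x,z}=\w_{x+z,-z}=\w_{0,z}\circ\tau_x\in[0,\infty).
\]
We call $\pm z$ the \emph{type} of $e$ and $|e|=|z|$ its length. Nearest-neighbor edges are called \emph{bonds}, $\he_1,\dots,\he_d$ are the unit vectors, and $\prec$ is the lexicographic order. With $\nabla_zu(x)=u(x+z)-u(x)$ we set
\begin{gather*}
\cL u(x)=\sum_z\w_{x,z}\nabla_zu(x),\qquad \pi=\sum_z\w_{0,z},\\
\Gamma_u(x)=\frac12\sum_z\w_{x,z}|\nabla_zu(x)|^2,\qquad \cE(u)=\sum_x\Gamma_u(x).
\end{gather*}
The following assumption is in force throughout.

\begin{ass}\label{ass:env}
The action is ergodic. Almost surely, $\pi<\infty$ and every bond has positive conductance.
\end{ass}

A random function $\Phi$ on $\Zd$ is \emph{shift covariant} if $\Phi(x+z)-\Phi(x)=\Phi_x(z)$, where $\Phi_x(z)=\Phi(z)\circ\tau_x$. An example is $\D\varphi(z)=\varphi_z-\varphi$ for a random variable $\varphi$. We put
\[
\|\Phi\|^2=\frac12\,\E\Big[\sum_z\w_{0,z}|\Phi(z)|^2\Big].
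\]

\begin{ass}[Embedding of finite energy]\label{ass:emb}
There are a shift covariant $\Rd$-valued $\Psi$ and a random variable $h\ge0$ such that $\|\Psi\|+\|\D h\|<\infty$ and, almost surely,
\[
|\Psi(x)-x|\le h_x+o(|x|)\qquad\text{as }|x|\to\infty .
\]
\end{ass}

If \eqref{eq:second} is finite, this holds with $\Psi(x)=x$ and $h=0$. In general, $x\mapsto(\Psi(x),h_x)$ places the lattice in a half-space, and a site may be moved far only if it is also lifted high. The height allows us to keep test functions inside the box.

\subsection{The rescaled lattice}
Let $Q=(-1,1)^d$ and $Q_n=nQ\cap\Zd$. In a sequence indexed by $n$, we identify $u_n\colon\Zd\to\R$ with the step function $y\mapsto u_n(\lfloor ny\rfloor)$ on $\Rd$. The functions supported in $Q_n$ then form a subspace $\cH_n$ of $L^2(Q)$. We write
\[
\cE_n(u)=n^{2-d}\cE(u),\qquad \cE_n(u;B)=n^{2-d}\sum_{x\in nB}\Gamma_u(x)\qquad(B\subset\Rd).
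\]
Let $\cL_n$ be the operator $n^2\cL$ on $\cH_n$ with zero Dirichlet conditions, and let $\lambda_1^n$ be the smallest eigenvalue of $-\cL_n$. Let $\cB_n$ be the orthogonal projection of $L^2(Q)$ onto $\cH_n$ followed by $(-\cL_n)^{-1}$. For finite $S\subset\Zd$ put
\[
\lambda(S)=\inf\Big\{\cE(u):\ \supp u\subset S,\ \sum_xu(x)^2=1\Big\},
\]
so that $\lambda_1^n=n^2\lambda(Q_n)$ and $\lambda(\emptyset)=\infty$.

We use the multiparameter ergodic theorem in the following standard forms (cf.\ \cite[Section 5.1]{FHS19}). If $Y\in L^1(\P)$, then outside a null set that depends only on $Y$,
\begin{gather}
\sum_{x\in S_n}|Y_x|=o(n^d)\quad\text{whenever }S_n\subset Q_{Cn},\ |S_n|=o(n^d),\label{eq:erg1}\\
n^{-d}\sum_xw_n(x)Y_x\to\E[Y]\int w\label{eq:erg2}
\end{gather}
whenever the $w_n$ are uniformly bounded, supported in $Q_{Cn}$, and converge in measure to $w$. All statements about sequences are also valid along subsequences. Constants $c,C$ may change from line to line.

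\section{Main results}
\subsection{Ergodic conductances}
\begin{defn}
The environment \emph{homogenizes} if there is a deterministic, symmetric, positive definite matrix $A$ such that almost surely the following holds. Whenever $f_n\rightharpoonup f$ weakly in $L^2(Q)$, the solutions $\cB_nf_n$ converge strongly in $L^2(Q)$ to the solution $u\in H^1_0(Q)$ of
\[
-\nabla\cdot(A\nabla u)=f .
\]
The environment is \emph{trap-free} if, almost surely, $n^2\lambda(S_n)\to\infty$ for every sequence $S_n\subset Q_n$ with $|S_n|=o(n^d)$.
\end{defn}

The first property is the conclusion of \cite[Theorem 2.1]{FHS19}, where the matrix is normalized as $A_{\rm hom}=2A$.

\begin{thm}\label{thm:erg}
Let $d\ge1$ and let Assumption \ref{ass:emb} hold. The environment homogenizes if and only if it is trap-free. In that case $A$ is given by \eqref{eq:A}.
\end{thm}

We prove this theorem and the next two corollaries in Section \ref{sec:proof1}. For a bond $e$ let $\rho_l(e)$ be the minimum of $\sum_{e'\in\gamma}\w(e')^{-1}$ over the nearest-neighbor paths $\gamma$ of length at most $l$ that join the endpoints of $e$. Let $\nu_l$ be the sum of $\rho_l(e)$ over the bonds at the origin.

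\begin{cor}\label{cor:moment}
Let Assumption \ref{ass:emb} hold. Suppose that $d\ge2$ and $\E[\nu_l^{d/2}]<\infty$ for some $l$, or that $d=1$ and $\E[1/\w_{0,1}]<\infty$. Then the environment homogenizes.
\end{cor}

This contains \cite[Theorem 2.1]{FHS19} and includes the critical exponent. The next corollary then extends \cite[Theorem 2.5]{FHS19}.

\begin{cor}\label{cor:spec}
Suppose that the environment homogenizes and let $V\in C(\overline Q)$. Almost surely, for every $k$, the $k$-th eigenvalue of $-\cL_n+V(\cdot/n)$ converges to the $k$-th Dirichlet eigenvalue of $-\nabla\cdot A\nabla+V$. The spectral projections onto any bounded interval whose endpoints are not limit eigenvalues converge in operator norm.
\end{cor}

\begin{remark}
Corollary \ref{cor:moment} is sharp even if all edges are open. Let $d\ge2$ and $\w_{x,z}=(\xi_x\wedge\xi_{x+z})|z|^{-d-3}$ with i.i.d.\ $\xi_x\in(0,1]$. The bonds can have any prescribed law on $(0,1]$, and $\pi_x\le C\xi_x$. If $\E[\w_{0,\he_1}^{-d/2}]=\infty$, then $\E[\xi_0^{-d/2}]=\infty$, and $\liminf\lambda_1^n=0$ by the Borel--Cantelli lemma.
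\end{remark}

\subsection{Independent conductances}
Set $r(z)=\log(1+|z|)$ if $d=2$ and $r(z)=1$ if $d\ge3$. This is the order of the effective resistance between $0$ and $z$ in the lattice with unit bonds. Consider the conditions
\begin{gather}
\E\big[\pi^{-d/2}\big]<\infty,\tag{L}\label{L}\\
\sum_{z\ne0}|z|^2\,\E\Big[\w_{0,z}\wedge\frac1{r(z)}\Big]<\infty.\tag{U}\label{U}
\end{gather}

\begin{thm}\label{thm:ind}
Let $d\ge2$ and let the conductances of different edges be independent. The environment homogenizes if and only if \eqref{L} and \eqref{U} hold. More precisely:
\begin{enumerate}[label=(\roman*)]
\item If \eqref{L} and \eqref{U} hold, the environment homogenizes.
\item If \eqref{L} fails, then $\liminf_n\lambda_1^n=0$ almost surely.
\item If \eqref{L} holds and \eqref{U} fails, then $\lambda_1^n\to\infty$ almost surely.
\end{enumerate}
\end{thm}

We prove this theorem in Section \ref{sec:proof2}. In particular, \eqref{L} and \eqref{U} are also necessary and sufficient for $\lambda_1^n$ to have a finite positive limit.

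\begin{remark}[Examples]
(a) For i.i.d.\ bonds and no other edges, \eqref{U} is automatic and \eqref{L} reads
$\int_0^1\P(\w(e)<t)^{2d}\,t^{-1-d/2}\,dt<\infty$. If $\E[\w(e)]<\infty$, this case is essentially contained in \cite{NSS17,FHS19,Fle18}.

(b) Let $\w(e)=\xi(e)|e|^{-\alpha}$ with i.i.d.\ positive $\xi(e)$. Then $\P(\pi<t)\le\exp(-ct^{-d/\alpha})$ for small $t$, so \eqref{L} holds whatever the lower tail of $\xi$ is. If $\P(\xi>t)\asymp t^{-\gamma}$ with $\gamma<1$, then \eqref{eq:second} is infinite, but the environment homogenizes exactly when $\alpha\gamma>d+2$.

(c) Give all bonds conductance one, and add unit edges of type $z$ independently with probability of order $|z|^{-d-2}(\log|z|)^{-\beta}$. Then \eqref{eq:second} is finite if and only if $\beta>1$. For $d\ge3$ this is also the condition for homogenization. For $d=2$ the condition is $\beta>0$.
\end{remark}

\begin{remark}[Scope]
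By Theorem \ref{thm:ind}(iii) and Proposition \ref{prop:L}, Assumption \ref{ass:emb} cannot be omitted from Theorem \ref{thm:erg}. We do not know whether it is necessary for homogenization in every ergodic environment. We do not obtain an explicit criterion for independent long-range conductances in $d=1$; see Remark \ref{rem:d1} for a sufficient condition. Positivity of the bonds is assumed throughout, as in \cite{FHS19}.
\end{remark}

\section{Inequalities}
In this section we verify the absence of traps. Assumption \ref{ass:emb} is not used.

\subsection{Sobolev inequality}
Let $d\ge2$ and $1\le\alpha<d$. Every finitely supported $v$ satisfies the lattice Sobolev inequality $\|v\|_{\ell^{d\alpha/(d-\alpha)}}\le C\sum_i\|\nabla_{\he_i}v\|_{\ell^\alpha}$. Suppose that $\sum_i|\nabla_{\he_i}v(x)|^2\le\nu_x\,g(x)\one_S(x)$ for all $x$. For $q\ge d/2$, the choice $\alpha=2q/(q+1)$ and H\"older's inequality give
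\begin{equation}\label{eq:sob}
\|v\|_{\ell^p}^2\le C\Big(\sum_{x\in S}\nu_x^q\Big)^{1/q}\sum_xg(x),\qquad\frac2p=1-\frac2d+\frac1q .
\end{equation}

\begin{prop}\label{prop:moment}
The moment condition of Corollary \ref{cor:moment} implies that the environment is trap-free.
\end{prop}
\begin{proof}
Let $u$ be supported in $S_n\subset Q_n$, where $|S_n|=o(n^d)$. Let $d\ge2$, and let $g(x)$ be the sum of $\w_{y,\he_i}|\nabla_{\he_i}u(y)|^2$ over all $i$ and $|y-x|\le l+1$. By Cauchy--Schwarz along the optimal paths, \eqref{eq:sob} applies with $\nu=\nu_l$, $q=d/2$, $p=2$, and $S$ the set of sites within distance one of $S_n$. By \eqref{eq:erg1} we get $\sum u^2\le o(n^2)\cE(u)$. For $d=1$ we have $\max u^2\le\cE(u)\sum_{|x|\le n}\w_{x,1}^{-1}\le Cn\,\cE(u)$, and we multiply by $|S_n|$.
\end{proof}

\subsection{A percolation cluster}\label{sec:perc}
For the rest of this section, $d\ge2$ and the conductances are independent. We realize $\w(e)$ as the quantile function of its law evaluated at $U_e$, where the $U_e$ are i.i.d.\ uniform on $(0,1)$. For a bond $e$ set $\zeta(e)=\one\{U_e>1/4\}$. There is $\kappa\in(0,1]$ with $\w(e)\ge\kappa\zeta(e)$ for all bonds.

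For a bond $e$, let $\tilde\w(e)$ be the quantile function evaluated at $U_e$ if $\zeta(e)=0$, and at $(U_e-1/4)/3$ if $\zeta(e)=1$. For all other edges let $\tilde\w(e)=\w(e)$. Then $\tilde\w\le\w$, and $\tilde\w$ is an independent family that is independent of $\zeta$. For a bond, the law of $\tilde\w(e)$ is at most $4$ times the law of $\w(e)$. Hence $\tilde\pi=\sum_z\tilde\w_{0,z}$ satisfies \eqref{L} if $\pi$ does.

The field $\zeta$ is supercritical bond percolation. Let $\cC$ be its infinite cluster and $\vartheta=\P(0\in\cC)>0$. We use two known facts. First, the probability that the cluster of $0$ is finite and has radius at least $R$ is at most $Ce^{-cR}$ \cite[Theorems 8.18 and 8.21]{Gri99}. Second, there is $\rho<\infty$ such that the probability that $0$ and $x$ are connected, but not by a path of length at most $\rho|x|_1$, is at most $Ce^{-c|x|_1}$ \cite[Theorem 1.1]{AP96}.

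Let $[x]$ be the point of $\cC$ closest to $x$ in $\ell^1$, with ties broken lexicographically.

\begin{lem}\label{lem:perc}
\begin{enumerate}[label=(\roman*)]
\item For every finite set $S$, $\P(S\cap\cC=\emptyset)\le C\exp(-c|S|^{1/(d+1)})$.
\item There is a $\zeta$-measurable random variable $\nu$ with finite moments of all orders such that $|[0]|\le\nu$ and, for all $u$ and $x$,
\[
\sum_i|u([x+\he_i])-u([x])|^2\le\nu_x\,g_u(x),\qquad
g_u(x)=\sum_{y,i}\frac{\zeta(\{y,y+\he_i\})|\nabla_{\he_i}u(y)|^2}{(1+|y-x|)^{d+1}} .
\]
\end{enumerate}
\end{lem}
\begin{proof}
(i) Let $R=\lceil|S|^{1/(d+1)}\rceil$. The set $S$ contains at least $cR$ points whose boxes of radius $R$ are disjoint. Independently, each is connected to the boundary of its box with probability at least $\vartheta$. So the probability in question is at most $(1-\vartheta)^{cR}+C|S|e^{-cR}$.

(ii) Consider the event that $\cC$ meets both $\{|x|_1\le R\}$ and $\{4R\le|x|_1\le5R\}$, and that any two points of $\cC\cap\{|x|_1\le5R\}$ at $\ell^1$-distance at least $R$ are joined by an open path of length at most $10\rho R$. Its complement has stretched exponentially small probability. On this event, $[0]$ and $[\he_i]$ lie in $\{|x|_1\le3R\}$. They are joined, through a point of the annulus, by an open path of length at most $20\rho R$. Let $R_0$ be the least $R\ge1$ for which the event occurs. By Cauchy--Schwarz we may take $\nu=CR_0^{d+2}$.
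\end{proof}

Almost surely $|[x]-x|=o(|x|)$. So for large $n$ and all $u\in\cH_n$, the function $v=u([\cdot])$ is supported in $Q_{2n}$. Moreover, $\sum_xg_u(x)\le C\cE(u)$. Thus \eqref{eq:sob} with $q=d$ and the ergodic theorem give
\begin{equation}\label{eq:sobC}
\Big(\sum_{y\in\cC}|u(y)|^p\Big)^{2/p}\le Cn\,\cE(u),\qquad p=\frac{2d}{d-1}.
\end{equation}

\subsection{Directed paths}\label{sec:paths}
We now join every site to $\cC$. At the critical exponent we cannot afford any loss in the tail of the resistance, so we must use edges of all types. To this end each site selects one edge in each half-space.

Let $(T_e)$ be i.i.d.\ standard exponential variables, independent of $(U_e)$. Put $\tilde\pi^+_x=\sum_{z\succ0}\tilde\w_{x,z}$. Let $\sigma^+(x)$ be the site $y\succ x$ that maximizes $\tilde\w(e)/T_e$ for $e=\{x,y\}$. The maximizer exists and is unique almost surely. Given $\tilde\w$, it equals $x+z$ with probability $\tilde\w_{x,z}/\tilde\pi^+_x$. Define $\tilde\pi^-$ and $\sigma^-$ with the order reversed. The form
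\[
\cE^T(u)=\sum_\pm\sum_y\tilde\pi^\pm_y\,|u(\sigma^\pm(y))-u(y)|^2
\]
satisfies
\begin{equation}\label{eq:sparse}
\E\big[\cE^T(u)\,\big|\,(U_e)\big]\le2\cE(u).
\end{equation}
The pairs $(\sigma^+(x)-x,\tilde\pi^+_x)$, $x\in\Zd$, are i.i.d., and so are those with the minus sign.

Write $x_j^\pm=(\sigma^\pm)^j(x)$. For $k\ge1$ and finite $S$, let $N_k^\pm(S)$ be the number of sites $x$ with $x_j^\pm\in S$ for some $0\le j\le k$. Let $\gamma^\pm=(0_j^\pm)_{0\le j\le k}$ be the two paths from the origin, and set
\[
N_k=\sum_\pm N_k^\pm(\gamma^+\cup\gamma^-),\qquad \mu_k=\max_\pm\ \min_{y\in\gamma^\pm}\tilde\pi^\pm_y .
\]

\begin{lem}\label{lem:cong}
For all integers $k,q\ge1$ and all $t\in(0,\infty]$,
\[
\E\big[N_k^q\,\one\{\mu_k<t\}\big]\le C_q\,k^{2q+2}\,\P(\tilde\pi<2t).
\]
\end{lem}
\begin{proof}
We first show that, for deterministic $S$,
\begin{equation}\label{eq:tree}
\E[N_k^\pm(S)^q]\le C_q(k+|S|)^{2q}.
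\end{equation}
Expand the power as a sum over $q$ starting points, and reveal their paths one after another, each until it hits $S$. Suppose that the paths revealed so far hit $S$ within $k$ steps. Together with $S$ they form a set $S'$ with $|S'|\le|S|+qk$. The next path has to hit $S'$ within $k$ steps. Until it does, its steps are fresh and have a common law $\varrho$. The sum of the conditional probabilities over its starting point $x$ is therefore at most
\[
\sum_x\sum_{j\le k}\sum_{v\in S'}\varrho^{*j}(v-x)\le(k+1)|S'|.
\]
This proves \eqref{eq:tree}.

Now fix possible values of $\gamma^\pm$, and let $S$ be their union. Let $\mathcal A$ be the event that the paths take these values and that $\mu_k<t$. Let $I$ be the set of edges whose lower endpoint is in $S$. Let $J$ be the set of edges outside $I$ whose upper endpoint is in $\gamma^-$.

The event $\mathcal A$ depends only on the edges in $I\cup J$. It is decreasing in the variables $\tilde\w(e)$ and $1/T_e$, $e\in J$, because the edges of $\gamma^-$ belong to $I$. The number $N_k^+(S)$ does not depend on the edges in $I$. It is increasing in the same variables, because increasing them can only redirect some $\sigma^+(y)$ into $S$.

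Condition on all edges outside $J$ and apply the Harris inequality. Of the two resulting factors, one depends only on the edges in $I$ and the other only on the edges outside $I\cup J$. Hence
\[
\E[N_k^+(S)^q\one_{\mathcal A}]\le\E[N_k^+(S)^q]\,\P(\mathcal A).
\]
The same holds for $N_k^-(S)$, by symmetry. Summing over the paths, we bound the expectation in the lemma by $C_qk^{2q}\,\P(\mu_k<t)$.

Finally, the two paths and their rates depend on disjoint sets of edges, and each $\tilde\pi^\pm_{y}$, $y=0_j^\pm$, has the law of $\tilde\pi_0^\pm$. Thus
\[
\P(\mu_k<t)\le(k+1)^2\,\P(\tilde\pi_0^+<t)\,\P(\tilde\pi_0^-<t)\le(k+1)^2\,\P(\tilde\pi<2t).\qedhere
\]
\end{proof}

\begin{prop}\label{prop:L}
For independent conductances and $d\ge2$, \eqref{L} implies that the environment is trap-free.
\end{prop}
\begin{proof}
Let $H$ be the least $k\ge1$ such that both paths from the origin meet $\cC$ within $k$ steps. The paths are independent of $\zeta$ and visit distinct sites. So Lemma \ref{lem:perc}(i) gives $\P(H=k\mid\tilde\w,T)\le C\exp(-ck^{1/(d+1)})$. Put
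\[
W=H^2N_H,\qquad V=HW/\mu_H .
\]
By Lemma \ref{lem:cong} with $t=\infty$, all moments of $W$ are finite. Integrating the lemma against $t^{-1-d/2}\,dt$, with an integer $q\ge d/2$, gives $\E[V^{d/2}]\le C\,\E[\tilde\pi^{-d/2}]<\infty$. By the Borel--Cantelli lemma, $\max_{Q_n}V_x=o(n^2)$ almost surely.

For each $x$ choose a sign that attains the maximum in $(\mu_H)_x$. Let $\gamma_x$ be the corresponding path from $x$, stopped at its first point $\Theta x$ in $\cC$. Fix $y$, a sign and $k$, and consider the sites $x$ with this sign, with $H_x=k$ and with $y\in\gamma_x$. For each of them, $(N_k)_x$ is at least their number. Therefore
\begin{equation}\label{eq:load}
\sum_{x:\,y\in\gamma_x}\frac1{W_x}\le2\sum_{k\ge1}k^{-2}\le4 .
\end{equation}

Let $u$ be supported in $S_n\subset Q_n$, where $|S_n|=o(n^d)$. By Cauchy--Schwarz,
\[
|u(x)-u(\Theta x)|^2\le\frac{V_x}{W_x}\sum_{y\in\gamma_x}\tilde\pi_y^\pm|u(\sigma^\pm(y))-u(y)|^2 .
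\]
By \eqref{eq:load}, the sum of these terms over $x\in S_n$ is at most $4\max_{Q_n}V\cdot\cE^T(u)$. Next, H\"older's inequality, \eqref{eq:load}, \eqref{eq:sobC} and \eqref{eq:erg1} give
\[
\sum_{x\in S_n}u(\Theta x)^2\le\Big(\sum_{x\in S_n}W_x^{d-1}\Big)^{1/d}\Big(4\sum_{y\in\cC}|u(y)|^p\Big)^{2/p}\le o(n^2)\,\cE(u).
\]
Hence almost surely, for every such sequence $S_n$ and uniformly in $u$,
\begin{equation}\label{eq:FKT}
\sum_xu(x)^2\le o(n^2)\big(\cE^T(u)+\cE(u)\big).
\end{equation}

Fix $(U_e)$ such that this holds for almost every $T$. Suppose that $n^2\lambda(S_n)$ is bounded along a subsequence, and let $u_n$ be normalized minimizers. They do not depend on $T$. By \eqref{eq:sparse} and Fatou's lemma, $\liminf n^2\cE^T(u_n)<\infty$ along this subsequence for almost every $T$. This contradicts \eqref{eq:FKT}.
\end{proof}

\section{Analytic tools}\label{sec:tools}
In this section Assumption \ref{ass:emb} holds, but traps are allowed. Each lemma is valid outside a null set that does not depend on the sequences, boxes and test functions involved.

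\subsection{An ergodic theorem}
\begin{lem}\label{lem:dec}
Let $Y\in L^1(\P)$ and let $B$ be an open box. Suppose that $|u_n|\le1$, that $u_n\rightharpoonup u$ weakly-$*$ in $L^\infty(\Rd)$, and that $\cE_n(u_n;B)$ is bounded. Then
\[
n^{-d}\sum_x\phi(x/n)u_n(x)Y_x\to\E[Y]\int\phi u\qquad\text{for all }\phi\in C_c^\infty(B).
\]
\end{lem}
\begin{proof}
By ergodicity and the Hahn--Banach theorem, the constants and the variables $\D\psi(\he_i)$ with bounded $\psi$ span a dense subspace of $L^1(\P)$. By the ergodic theorem it suffices to treat $Y=\D\psi(\he_i)$. Summation by parts bounds the expression by $C/n+Cn^{-d}\sum_{x\in nB}|\nabla_{\he_i}u_n(x)|$. The bonds with conductance above $\delta$ contribute $O(\delta^{-1/2}n^{-1})$. The others contribute at most $C\,\P(\w_{0,\he_i}\le\delta)+o(1)$. Let $\delta\to0$.
\end{proof}

\subsection{Function spaces}
Since the bonds are positive, the real shift covariant functions with finite norm form a Hilbert space $L^2_{\rm cov}$. Let $L^2_{\rm pot}$ be the closure of the functions $\D\varphi$ with $\varphi$ bounded and $\|\D\varphi\|<\infty$. Let $\Phi^i$ be the projection of the coordinate $\Psi^i$ onto the orthogonal complement of $L^2_{\rm pot}$, and define
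\begin{equation}\label{eq:A}
A_{ij}=\langle\Phi^i,\Phi^j\rangle=\langle\Phi^i,\Psi^j\rangle .
\end{equation}
If $\varphi$ is bounded and vanishes where $\pi>K$, then $\|\D\varphi\|<\infty$ and
$0=\langle\Phi^i,\D\varphi\rangle=-\E[\varphi\sum_z\w_{0,z}\Phi^i(z)]$, with absolute convergence. Hence, almost surely,
\begin{equation}\label{eq:harm}
\sum_z\w_{x,z}\Phi_x(z)=0\qquad\text{for all }x .
\end{equation}

\subsection{Test functions}
Fix a smooth $\beta\colon[0,\infty)\to[0,1]$ that equals $1$ on $[0,1/2]$ and $0$ on $[1,\infty)$. For $f\in C_c^\infty(\Rd)$ and $\delta>0$ put
\[
f^{(n)}(x)=f\big(\Psi(x)/n\big)\,\beta\big(h_x/(\delta n)\big).
\]

\begin{lem}\label{lem:test}
For large $n$, $f^{(n)}(x)=0$ unless $x/n$ is within distance $2\delta$ of $\supp f$. Moreover, $f^{(n)}\to f$ in measure, and
\[
n^{-d}\sum_{x,z}\w_{x,z}\big|n\nabla_zf^{(n)}(x)-\nabla f(x/n)\cdot\Psi_x(z)\big|^2\to0 .
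\]
\end{lem}
\begin{proof}
If $f^{(n)}(x)\ne0$, then $|\Psi(x)|\le Cn$ and $|\Psi(x)-x|\le\delta n+o(|x|)$. This gives the first claim. By the ergodic theorem, $h_x/n\to0$ in measure on bounded sets. The same then holds for $(\Psi(x)-x)/n$, which gives the second claim.

Let $\Delta_x(z)=|\Psi_x(z)|+|h_{x+z}-h_x|$. Each summand is at most $C\w_{x,z}\Delta_x(z)^2$, and it vanishes unless $x$ or $x+z$ lies in $Q_{Cn}$. The terms with $|z|+\Delta_x(z)>K$ thus contribute at most
\[
C\,\E\Big[\sum_z\w_{0,z}\Delta_0(z)^2\one\{|z|+\Delta_0(z)>K\}\Big]+o(1),
\]
which is small for large $K$. By Taylor's formula, each remaining term is at most
\[
C\w_{x,z}\Delta_x(z)^2\cdot\big(1\wedge n^{-1}(K+h_x+|\Psi(x)-x|)\big)^2 .
\]
Their contribution tends to zero by \eqref{eq:erg2}.
\end{proof}

\subsection{Convergence of energies}
\begin{lem}\label{lem:inf}
Suppose that the $u_n$ are uniformly bounded and $u_n\rightharpoonup u$ weakly-$*$. For every open box $B$ and every $g\in C_c^\infty(B;\Rd)$,
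\[
\liminf_n\cE_n(u_n;B)\ge-2\int u\,\nabla\cdot(Ag)-\int g\cdot Ag .
\]
In particular, if $A$ is positive definite and the left side is finite, then $u\in H^1(B)$ and $\int_B\nabla u\cdot A\nabla u\le\liminf_n\cE_n(u_n;B)$.
\end{lem}
\begin{proof}
We may assume that $\cE_n(u_n;B)$ is bounded. Choose $\delta$ so small that $g^{(n)}$ is supported in $nB$, and put $G_n(x,z)=g^{(n)}(x)\cdot\Phi_x(z)$. Then
\[
\cE_n(u_n;B)\ge n^{-d}\sum_{x,z}\w_{x,z}\,n\nabla_zu_n(x)\,G_n(x,z)-\frac{n^{-d}}2\sum_{x,z}\w_{x,z}G_n(x,z)^2 .
\]
The last term converges to $\int g\cdot Ag$ by \eqref{eq:erg2}. The first sum converges absolutely, since only finitely many $x$ contribute. Using \eqref{eq:harm}, reversing the edges, and using \eqref{eq:harm} again, we rewrite the first term as
\[
-n^{-d}\sum_{y,z}u_n(y)\,\w_{y,z}\,n\nabla_zg^{(n)}(y)\cdot\Phi_y(z).
\]
Only edges that meet $nB$ contribute. By Cauchy--Schwarz and Lemma \ref{lem:test}, we may replace $n\nabla_zg_i^{(n)}(y)$ by $\nabla g_i(y/n)\cdot\Psi_y(z)$. Now apply Lemma \ref{lem:dec} to $Y=\sum_z\w_{0,z}\Phi^i(z)\Psi^j(z)$, whose mean is $2A_{ij}$. The last assertion follows by taking the supremum over $g$.
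\end{proof}

\begin{lem}\label{lem:sup}
Let $v\in C_c^\infty(Q)$ and $\delta>0$. There are functions $u_n\to v$ in $L^2$ such that, for large $n$, $u_n(x)=0$ unless $x/n$ is within distance $2\delta$ of $\supp v$, and
\[
\limsup_n\cE_n(u_n)\le\int\nabla v\cdot A\nabla v+\delta .
\]
\end{lem}
\begin{proof}
Fix once and for all a sequence of bounded random vectors $\varphi$ along which $\|\Psi+\D\varphi-\Phi\|\to0$. For one of them, set $u_n(x)=v^{(n)}(x)+n^{-1}\varphi_x\cdot(\nabla v)^{(n)}(x)$. Then
\[
n\nabla_zu_n(x)=n\nabla_zv^{(n)}(x)+(\nabla v)^{(n)}(x)\cdot(\varphi_{x+z}-\varphi_x)+\varphi_{x+z}\cdot\nabla_z(\nabla v)^{(n)}(x).
\]
By Lemma \ref{lem:test}, the last term is $O(1/n)$ in $\ell^2(n^{-d}\w)$. By the same lemma and \eqref{eq:erg2}, $\cE_n(u_n)\to\int\|\nabla v(y)\cdot(\Psi+\D\varphi)\|^2\,dy$. Choose $\varphi$ far enough along the sequence.
\end{proof}

\section{Compact embedding}\label{sec:compact}
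In this section the environment is trap-free. By a diagonal argument, almost surely for every $M$ there is $\eps>0$ such that
\begin{equation}\label{eq:FK}
n^2\lambda(S)\ge M\quad\text{for all large $n$ and all $S\subset Q_n$ with $|S|\le\eps|Q_n|$.}
\end{equation}

\begin{lem}\label{lem:UI}
Almost surely, if $u_n\in\cH_n$ is bounded in measure and $\cE_n(u_n)$ is bounded, then $\lim_{t\to\infty}\limsup_n\|(|u_n|-t)_+\|_2=0$.
\end{lem}
\begin{proof}
The function $(|u_n|-t)_+$ has no larger energy than $u_n$, and its support has small density when $t$ is large. Apply \eqref{eq:FK}.
\end{proof}

For the rest of the section Assumption \ref{ass:emb} holds as well.

\begin{lem}\label{lem:pos}
The matrix $A$ is positive definite.
\end{lem}
\begin{proof}
Suppose that $A\xi=0$ with $|\xi|=1$. Let $v(y)=\phi(y)\chi(\xi\cdot y/\delta)$, where $\phi\in C_c^\infty(Q)$ and $\chi\in C_c^\infty(\R)$ do not vanish at the origin. For small $\delta$ we have $\int v^2\ge c\delta$ and $\int\nabla v\cdot A\nabla v\le C\delta$. Lemma \ref{lem:sup} gives sets $S_n\subset Q_n$ with $|S_n|\le C\delta n^d$ and $\limsup n^2\lambda(S_n)\le C$. Since $C$ does not depend on $\delta$, this contradicts \eqref{eq:FK}.
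\end{proof}

The absence of traps says nothing directly about oscillations on intermediate scales. The next lemma shows that an exceptional set of small density cannot grow from one scale to the next. Let $\bar\Gamma_n(u)$ be the average of $\Gamma_u$ over $Q_n$.

\begin{lem}\label{lem:step}
Almost surely there are $\eps\in(0,2^{-d-3}]$ and $\Lambda<\infty$ with the following property. For all $n\ge1$ and all bounded $u$ with $|\{u>0\}\cap Q_n|\le\eps|Q_n|$,
\[
\big|\{u>\Lambda n\,\bar\Gamma_{2n}(u)^{1/2}\}\cap Q_{2n}\big|\le\eps|Q_{2n}| .
\]
\end{lem}
\begin{proof}
Fix $\chi\in C_c^\infty(Q)$ with $\int\chi^2=1$, and $\delta$ such that $\chi^{(n)}\in\cH_n$ for large $n$. Put $M_0=\int\|\nabla\chi(y)\cdot\Psi\|^2\,dy$. Take $\eps\le2^{-d-3}$ from \eqref{eq:FK} with $M=M_0+1$.

Suppose that the claim fails for every $\Lambda$. It cannot fail when $\bar\Gamma_{2n}(u)=0$, since then $u$ is constant and nonpositive on $Q_{2n}$. After normalizing, we get a sequence of pairs $(n,u)$ such that
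\[
n^2\bar\Gamma_{2n}(u)\to0,\qquad|\{u>0\}\cap Q_n|\le\eps|Q_n|,\qquad|\{u>1\}\cap Q_{2n}|>\eps|Q_{2n}| .
\]
If $n$ stayed bounded along a subsequence, the oscillation of $u$ on $Q_{2n}$ would tend to zero, because the bonds are positive. This is impossible, so $n\to\infty$.

Let $w_n=(u\vee0)\wedge1$. Then $\cE_n(w_n;2Q)\to0$ and $\cE_n(w_n^2;2Q)\to0$. By Lemmas \ref{lem:inf} and \ref{lem:pos}, along a subsequence $w_n^2$ converges weakly-$*$ on $2Q$ to a constant $b$, and $b\ge\eps$. Hence $\|\chi^{(n)}w_n\|_2^2\to b$. Write
\[
\nabla_z(\chi^{(n)}w_n)(x)=w_n(x)\nabla_z\chi^{(n)}(x)+\chi^{(n)}(x+z)\nabla_zw_n(x).
\]
The energy of the second term is at most $C\cE_n(w_n;Q)\to0$. The energy of the first converges to $bM_0$, by Lemma \ref{lem:test} and by Lemma \ref{lem:dec} applied to $w_n^2$. So the Rayleigh quotient of $\chi^{(n)}w_n$ converges to $M_0$. But this function is supported in $\{u>0\}\cap Q_n$, which contradicts the choice of $\eps$.
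\end{proof}

\begin{prop}\label{prop:compact}
Almost surely, every sequence $u_n\in\cH_n$ with bounded $\cE_n(u_n)$ is precompact in $L^2(Q)$.
\end{prop}
\begin{proof}
For finitely supported $u$, let $\cM_u(x)$ be the supremum over $R\ge1$ of the averages of $\Gamma_u$ over $x+Q_R$. We claim that for $R=1,2,4,\dots$,
\[
\big|\{y\in Q_R:\ u(y)-u(0)>\Lambda R\,\cM_u(0)^{1/2}\}\big|\le\eps|Q_R| .
\]
For $R=1$ the set is empty. To pass from $R$ to $2R$, apply Lemma \ref{lem:step} to $u-u(0)-\Lambda R\,\cM_u(0)^{1/2}$. Using also $-u$, we obtain
\[
\big|\{y\in Q_R:\ |u(y)-u(0)|>\Lambda R\,\cM_u(0)^{1/2}\}\big|\le2^{-d-2}|Q_R| .
\]
It suffices to check this for rational-valued $u$, so we may take $\Lambda$ measurable here. By stationarity the same bound holds around every $x$, with the constant $\Lambda_x$.

Given $x\ne y$, choose a dyadic $R$ with $2|x-y|_\infty\le R<4|x-y|_\infty$. The boxes $x+Q_R$ and $y+Q_R$ share at least $2^{-d}|Q_R|$ sites. One of these is exceptional for neither box. Hence
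\begin{equation}\label{eq:hajlasz}
|u(x)-u(y)|\le4|x-y|_\infty\big(\Lambda_x\cM_u(x)^{1/2}+\Lambda_y\cM_u(y)^{1/2}\big).
\end{equation}

Now let $\cE_n(u_n)\le C$, that is, $\sum_x\Gamma_{u_n}(x)\le Cn^{d-2}$. Consider the set of $x\in Q_{2n}$ with $\Lambda_x\le K$ and $\cM_{u_n}(x)\le Kn^{-2}$. By the ergodic theorem and the Hardy--Littlewood maximal inequality, its complement in $Q_{2n}$ has asymptotic density at most $\P(\Lambda>K)+C/K$. On this set $u_n$ is $8K^{3/2}/n$-Lipschitz, by \eqref{eq:hajlasz}. For large $K$ and $n$ the set contains sites outside $Q_n$, where $u_n=0$, so $u_n$ is also bounded on it. Lipschitz extension and the Arzel\`a--Ascoli theorem show that $(u_n)$ is precompact for convergence in measure. Lemma \ref{lem:UI} upgrades this to precompactness in $L^2$.
\end{proof}

\section{Proof of Theorem \ref{thm:erg}}\label{sec:proof1}
\begin{proof}[Proof of Theorem \ref{thm:erg}]
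Let the environment be trap-free. By homogeneity, Proposition \ref{prop:compact} implies $\inf_n\lambda_1^n>0$. Let $f_n\rightharpoonup f$. The function $u_n=\cB_nf_n$ minimizes $\cE_n(u)-2\int f_nu$ over $\cH_n$, and so it has bounded energy. Every subsequence therefore has a further subsequence along which $u_n\to u$ in $L^2$, with $u=0$ outside $Q$.

Apply Lemma \ref{lem:inf} with $B=2Q$ to the truncations of $u_n$ at the levels $\pm t$, and let $t\to\infty$. This gives $u\in H_0^1(Q)$ and $\int\nabla u\cdot A\nabla u\le\liminf\cE_n(u_n)$. Comparing $u_n$ with the functions of Lemma \ref{lem:sup} and letting $\delta\to0$, we find
\[
\int\nabla u\cdot A\nabla u-2\int fu\le\int\nabla v\cdot A\nabla v-2\int fv\qquad\text{for all }v\in C_c^\infty(Q).
\]
So $u$ is the unique solution of the limit problem, and the whole sequence converges.

Conversely, let the environment homogenize. Suppose that $|S_n|=o(n^d)$ and that $n^2\lambda(S_n)$ is bounded along a subsequence. The minimizers $f_n$, normalized in $L^2(Q)$, converge weakly to zero, because the measure of their support tends to zero. Hence $\cB_nf_n\to0$. This contradicts the inequality $1=\|f_n\|_2^4\le\cE_n(f_n)\int f_n\,\cB_nf_n$.
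\end{proof}

Corollary \ref{cor:moment} follows from the theorem and Proposition \ref{prop:moment}.

\begin{proof}[Proof of Corollary \ref{cor:spec}]
Let $\cB$ be the solution operator of the limit problem. It is compact. So if $f_n\rightharpoonup f$, then $(\cB_n-\cB)f_n\to0$ strongly, and it follows that $\|\cB_n-\cB\|\to0$. Adding a constant, we may assume $V\ge0$. The step functions $V_n=V(\cdot/n)$ converge uniformly to $V$, and $1+\cB V$ is invertible by the Fredholm alternative. Thus the solution operators $(1+\cB_nV_n)^{-1}\cB_n$ converge in norm to $(1+\cB V)^{-1}\cB$. These operators are compact, nonnegative and self-adjoint. The claims follow from the min--max principle and the functional calculus.
\end{proof}

\section{Proof of Theorem \ref{thm:ind}}\label{sec:proof2}
In this section $d\ge2$ and the conductances are independent. Part (i) follows from Theorem \ref{thm:erg}, Proposition \ref{prop:L} and Proposition \ref{prop:U} below. Parts (ii) and (iii) are proved in Sections \ref{sec:ii} and \ref{sec:iii}. By Corollary \ref{cor:spec}, they show that \eqref{L} and \eqref{U} are necessary.

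\subsection{Construction of the embedding}\label{sec:embed}
\begin{prop}\label{prop:U}
Condition \eqref{U} implies Assumption \ref{ass:emb}.
\end{prop}

Let $K\ge1$. Call an edge of type $z$ \emph{strong} if its conductance exceeds $K/r(z)$, and let $p_z$ be the probability of this event. By \eqref{U},
\begin{equation}\label{eq:weak}
\sum_z|z|^2\,\E\big[\w_{0,z};\ \w_{0,z}\le K/r(z)\big]<\infty .
\end{equation}
Set $\eps_z=p_z|z|^2/r(z)$ and $\eps=\sum_z\eps_z$. By dominated convergence, $\eps\to0$ as $K\to\infty$. We assume $\eps\le1$, and constants in this subsection do not depend on $K$. Note that $p_z|z|^{7/4}\le C\eps_z$.

We shall map the two endpoints of every strong edge to the same point. In the plane, we first bring them close together by a deformation that is spread over many scales.

For a finite set $S$ of edges, call a law $\P'$ of the set of strong edges \emph{$S$-admissible} if the edges are independent, those in $S$ are strong, and every other edge of type $z$ is strong with probability at most $p_z$. Put $\Pi(S)=\prod_{e\in S}C_0|e|^{7/4}$, where $C_0\ge4$ is a large constant.

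\begin{lem}\label{lem:deform}
There is a map $X=(X',X'')\colon\Zd\to\Rd\times\R$, depending only on the strong edges, such that $X(x)-(x,0)$ is a stationary field and $|X'(x)-x|\le X''(x)$. For every $S$-admissible law it satisfies
\begin{align}
\E'|X(x)-X(y)|^2&\le C\,\Pi(S)\,|x-y|^2&&\text{for all }x,y,\label{eq:X1}\\
\E'|X(x)-X(y)|^2&\le C\,\Pi(S\setminus\{e\})\,\frac{|x-y|^2}{r(x-y)}&&\text{if }e=\{x,y\}\in S.\label{eq:X2}
\end{align}
\end{lem}
\begin{proof}
For $d\ge3$ take $X(x)=(x,0)$. Let $d=2$.

\emph{Construction.} Enumerate the vectors $z\succ0$ with $|z|\ge2^8$ as $z_1,z_2,\dots$, in order of nondecreasing length. For such a $z$, with $L=|z|$, let $\eta\colon\R^2\to[0,1]$ equal $1$ for $|w|\le L^{1/8}$, equal $0$ for $|w|\ge L^{1/4}$, and be affine in $\log|w|$ in between. Put
\[
f_z(w)=\eta(w)\,\big(\tfrac z2,\tfrac L2\big)+\eta(w-z)\,\big(-\tfrac z2,\tfrac L2\big)\in\R^2\times\R .
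\]
Then $|f_z|\le L$, and for each $w$ at most $CL^{1/2}$ sites $x$ have $f_z(w-x)\ne0$. On the annulus we have $|\nabla\eta(w)|\le8/(|w|\log L)$. Integrating along the segment from $w$ to $w'$, we see that $\ell_x=|f_z(w-x)-f_z(w'-x)|/|w-w'|$ satisfies
\begin{equation}\label{eq:ell}
\max_x\ell_x\le CL^{7/8},\qquad\sum_x\ell_x\le CL^{5/4},\qquad\sum_x\ell_x^2\le\frac{CL^2}{\log L}.
\end{equation}
Define maps of $\R^2\times\R$ by
\[
G_k(w,t)=(w,t)+\sum_{x:\ \{x,x+z_k\}\text{ strong}}f_{z_k}(w-x),
\]
and let $X^k(x)=G_k\circ\dots\circ G_1(x,0)$. The maps $G_k$ are independent. For all but finitely many $k$, the map $G_k$ moves a given point with probability at most $Cp_{z_k}|z_k|^{1/2}$. This is summable, so $X^k(x)$ is eventually constant in $k$. Let $X(x)$ be its final value. All increments lie in the convex cone $\{(a,t):|a|\le t\}$, so $|X'(x)-x|\le X''(x)$.

\emph{Proof of \eqref{eq:X1}.} Let $S_k$ be the set of edges of type $z=z_k$ in $S$. The map $G_k$ stretches the distance between two given points by a factor of at most $1+\sum\ell_x$, where the sum runs over the strong edges $\{x,x+z\}$. Each edge of $S_k$ multiplies this bound by at most $1+CL^{7/8}$. For the other edges, the second moment of the bound is at most
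\[
\Big(1+p_z\sum_x\ell_x\Big)^2+p_z\sum_x\ell_x^2\le1+C\eps_z,
\]
by \eqref{eq:ell}. Thus, for deterministic $a,a'\in\R^3$,
\begin{equation}\label{eq:lip}
\E'|G_k(a)-G_k(a')|^2\le(1+C\eps_{z_k})\,\Pi(S_k)\,|a-a'|^2 .
\end{equation}
Iterating this and using Fatou's lemma, we obtain \eqref{eq:X1}.

\emph{Proof of \eqref{eq:X2}.} For $|e|<2^8$ this follows from \eqref{eq:X1}. Otherwise let $y=x+z_k$ and $L=|z_k|$. Let $\Xi$ be the sum of the norms of all increments that strong edges other than $e$ give to the images of $x$ and $y$ during the first $k$ steps. If $\Xi\le L^{1/8}$, then $e$ gives these images the increments $(z_k/2,L/2)$ and $(-z_k/2,L/2)$, which cancel the initial difference. In all cases, therefore,
\[
|X^k(x)-X^k(y)|\le\Xi+3L\,\one\{\Xi>L^{1/8}\}.
\]
Let $S'=(S_1\cup\dots\cup S_k)\setminus\{e\}$ and $s=\sum_{e'\in S'}|e'|\le L|S'|$. The edges of $S'$ contribute at most $2s$ to $\Xi$. Given the earlier steps, the contribution of the edges outside $S$ in step $j$ has mean at most $m_j=Cp_{z_j}|z_j|^{3/2}$ and second moment at most $m_j^2+Cp_{z_j}|z_j|^{5/2}$. Now $\sum_jm_j\le C$ and $\sum_{j\le k}p_{z_j}|z_j|^{5/2}\le CL$. Hence $\E'\Xi\le C(1+s)$ and $\E'\Xi^2\le CL(1+s|S'|)$. It follows that
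\[
\E'|X^k(x)-X^k(y)|^2\le2\,\E'\Xi^2+18L^{15/8}\,\E'\Xi\le CL^{15/8}\,\Pi(S').
\]
Apply \eqref{eq:lip} to the later steps, and use $L^{15/8}\le CL^2/\log(1+L)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:U}]
Let $\mathcal S(x)$ be the cluster of $x$ in the graph of strong edges. For large $K$ we have $\sum_zp_z<1$, so all clusters are finite. Put $D(x)=\max_{y\in\mathcal S(x)}|X(y)-X(x)|$. By Cauchy--Schwarz,
\[
D(x)^2\le\sum_\gamma\one\{\gamma\text{ is strong}\}\,|\gamma|\sum_{\{y,y'\}\in\gamma}|X(y)-X(y')|^2,
\]
where $\gamma$ runs over the self-avoiding paths from $x$ and $|\gamma|$ is the number of edges. Let $\P'$ be $\emptyset$-admissible. Conditioned on $\gamma$ being strong, it is $\gamma$-admissible. So \eqref{eq:X2} gives
\begin{equation}\label{eq:D}
\E'[D(x)^2]\le\sum_{k\ge1}k^2\,C\eps\,\Big(C_0\sum_zp_z|z|^{7/4}\Big)^{k-1}\le C,
\end{equation}
provided that $K$ is large.

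Let $\Psi^*(x)$ be the value of $X'$ at the lexicographically smallest site of $\mathcal S(x)$, and put
\[
h_x=\max_{y\in\mathcal S(x)}\big(X''(y)+|X'(y)-\Psi^*(x)|\big),\qquad\Psi(x)=\Psi^*(x)-\Psi^*(0).
\]
Then $h$ is stationary and $\Psi$ is shift covariant. Since $|\Psi^*(x)-x|\le h_x$, we have $|\Psi(x)-x|\le h_x+|\Psi^*(0)|$.

Both $\Psi$ and $h$ are constant on clusters, so the strong edges carry no energy. Moreover, $|(\Psi^*(x),h_x)-X(x)|\le4D(x)$. Given a value of $\w_{0,z}$ that is not strong, the law of the strong edges is $\emptyset$-admissible. By \eqref{eq:X1} and \eqref{eq:D}, the conditional mean of $|\Psi(z)|^2+|h_z-h_0|^2$ is then at most $C|z|^2$. Now \eqref{eq:weak} gives $\|\Psi\|+\|\D h\|<\infty$.
\end{proof}

\begin{remark}\label{rem:d1}
In $d=1$, condition \eqref{U} with $r(z)=|z|$ also implies Assumption \ref{ass:emb}, by the use of cut points (cf.\ \cite{CS13}). For large $K$, a given bond is spanned by no strong edge with probability $a\ge1-\eps>0$. Take $h=0$, and let $\Psi(x)$ be $1/a$ times the signed number of such bonds between $0$ and $x$. Then $\Psi(x)=x+o(|x|)$, and $\|\Psi\|<\infty$ by \eqref{eq:weak}.
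\end{remark}

\subsection{Single-site traps}\label{sec:ii}
\begin{proof}[Proof of Theorem \ref{thm:ind}(ii)]
Suppose that $\liminf\lambda_1^n>0$ with positive probability. We show that \eqref{L} holds. For $x\in Q_n$ we have $\lambda(Q_n)\le\pi_x$. So by ergodicity there is $c>0$ such that $\liminf_{|x|\to\infty}|x|^2\pi_x>2c$ almost surely.

Put $t_x=c|x|^{-2}$ and $F(t)=\P(\sum_{z\succ0}\w_{0,z}<t)$. Choose $R$ so large that $F(cR^{-2})^{1/2}\le1/16$ and $\P(\pi_y<2t_y\text{ for some }|y|>R)\le1/4$. For $|x|>R$ consider the events
\[
\mathcal A_x=\{\pi_x<t_x\},\qquad\mathcal A_x'=\{\pi_y-\w_{x,y-x}<t_y\text{ for some }y\ne x\text{ with }|y|>R\}.
\]
They depend on disjoint sets of edges, so they are independent.

Suppose that $\mathcal A'_x$ occurs at $y$. Then either $\pi_y<2t_y$, or $\w_{x,y-x}\ge t_y$ and the edges from $y$ into the lexicographic half-space not containing $x$ have total conductance below $t_y$. List the possible $y$ as $y_1,y_2,\dots$ in order of nondecreasing norm, and put $a_j=\P(\w_{x,y_j-x}\ge t_{y_j})$. Then
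\[
\P(\mathcal A'_x)\le\frac14+\sum_ja_jF(t_{y_j}).
\]
Since $F(t)^2\le\prod_z\P(\w_{0,z}<t)$, we have $F(t_{y_j})^2\le\exp(-a_1-\dots-a_j)$. Consequently
\[
\sum_ja_jF(t_{y_j})\le\frac1{16}\sum_ja_j\,e^{-(a_1+\dots+a_j)/4}\le\frac14 .
\]
Thus $\P(\mathcal A_x\setminus\mathcal A_x')\ge\P(\mathcal A_x)/2$. The events $\mathcal A_x\setminus\mathcal A'_x$ are pairwise disjoint. Hence $\sum_{|x|>R}\P(\pi<c|x|^{-2})\le2$, which implies \eqref{L}.
\end{proof}

\subsection{Infinite conductivity}\label{sec:iii}
We use the notation of Section \ref{sec:perc}. Let $Z$ be a finite set of vectors $z\succ0$ with $|z|\ge2$. Define an environment $\w^Z\le\w$ as follows. Bonds have conductance $\w\wedge1$, edges of type $z\in Z$ have conductance $a_{x,z}=\w_{x,z}\wedge r(z)^{-1}$, and all other edges have conductance zero. This environment satisfies Assumption \ref{ass:emb} with $\Psi(x)=x$ and $h=0$. Let $A^Z$ be its matrix \eqref{eq:A}.

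\begin{lem}\label{lem:blow}
If $\sup_Z\tr A^Z<\infty$, then \eqref{U} holds.
\end{lem}
\begin{proof}
Let $\tr A^Z<M$ for all $Z$. Fix $Z\subset\{|z|\ge L\}$, where $L$ will be chosen below. Put $\bar a_z=\E[a_{0,z}]$ and $\Sigma=\sum_{z\in Z}\bar a_z|z|^2$. It suffices to bound $\Sigma$ uniformly in $Z$. Constants in this proof do not depend on $Z$, $L$ or $M$.

Choose a bounded random vector $\varphi$ such that $\Phi(z)=z+\D\varphi(z)$ has $\|\Phi\|^2\le M$ in the environment $\w^Z$. The function $\bar\Phi(x)=\Phi([x])-\Phi([0])$ equals $x+\D\psi(x)$, where $\psi=[0]+\varphi_{[0]}$ is integrable. So $\bar\Phi$ is shift covariant and $\E[\bar\Phi(z)]=z$. By Lemma \ref{lem:perc}(ii), $|\bar\Phi(\he_i)|^2\le\nu\,g_\Phi(0)$, and $\E[g_\Phi(0)]\le CM$. Hence every random vector $W$ satisfies
\begin{equation}\label{eq:dual}
|\E[\bar\Phi(\he_i)\cdot W]|\le C\big(M\,\E[\nu|W|^2]\big)^{1/2}.
\end{equation}
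Let $\theta(y,i)$ be a finitely supported unit flow from $0$ to $z$ through the bonds $\{y,y+\he_i\}$. Then $\bar\Phi(z)=\sum_{y,i}\theta(y,i)\bar\Phi_y(\he_i)$. So for bounded random variables $b$, stationarity gives
\begin{equation}\label{eq:flow}
\E[b\,\bar\Phi(z)]=\sum_i\E\Big[\bar\Phi(\he_i)\sum_y\theta(y,i)\,b_{-y}\Big].
\end{equation}

Let $I^z=\one\{0,z\in\cC\}$. By the Harris inequality, $\E[I^z]\ge\vartheta^2$. Also $I^z\bar\Phi(z)=I^z\Phi(z)$. Therefore
\[
\vartheta^2\Sigma\le\sum_{z\in Z}\bar a_z\,\E[I^z]\;z\cdot\E[\bar\Phi(z)]=J_1-J_2-J_3,
\]
where
\begin{gather*}
J_1=\sum_{z\in Z}\E[a_{0,z}I^z\,z\cdot\Phi(z)],\qquad
J_2=\sum_{z\in Z}\E[(a_{0,z}-\bar a_z)I^z\,z\cdot\bar\Phi(z)],\\
J_3=\sum_{z\in Z}\bar a_z\,\E[(I^z-\E I^z)\,z\cdot\bar\Phi(z)].
\end{gather*}
By Cauchy--Schwarz, $|J_1|\le(M\Sigma)^{1/2}$.

For $J_2$ we use finitely supported unit flows $\theta_z$ with $\sum_{y,i}\theta_z(y,i)^2\le Cr(z)$. They exist by Thomson's principle and the standard bounds on the effective resistance in boxes of $\Zd$ \cite[Chapter 2]{LP16}. By \eqref{eq:flow}, $J_2=\sum_i\E[\bar\Phi(\he_i)\cdot W_i]$ with
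\[
W_i=\sum_{z\in Z}\sum_y\theta_z(y,i)\,(a_{-y,z}-\bar a_z)\,I^z_{-y}\,z .
\]
Given $\zeta$, the summands are independent and centered, and the variance of $a_{-y,z}$ is at most $\bar a_z/r(z)$. So $\E[|W_i|^2\mid\zeta]\le C\Sigma$. Since $\nu$ is $\zeta$-measurable, \eqref{eq:dual} gives $|J_2|\le C(M\Sigma)^{1/2}$.

For $J_3$ we let $\theta$ be a path with $|z|_1$ steps, and we put $W=\sum_y\theta(y,i)(I^z_{-y}-\E I^z)$. Replace the events $\{x\in\cC\}$ by the events that $x$ is connected to distance $R$. This changes $W$ by at most $Ce^{-cR}|z|$ in $L^2(\P)$. Afterwards each summand is independent of all but $CR^d$ others, so the variance is at most $CR^d|z|$. Hence $\E[W^2]=o(|z|^2)$ as $|z|\to\infty$. Since $|W|\le|z|_1$ and $\nu\in L^2(\P)$, also $\E[\nu W^2]=o(|z|^2)$. By \eqref{eq:flow} and \eqref{eq:dual}, we can choose $L$, independently of $Z$, so that $|J_3|\le\vartheta^2\Sigma/2$.

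Altogether $\Sigma\le C(M\Sigma)^{1/2}$, and so $\Sigma\le CM$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ind}(iii)]
By Lemma \ref{lem:blow} there are sets $Z_k$ for which the largest eigenvalue $\alpha_k$ of $A^{Z_k}$ tends to infinity. We may assume that the corresponding unit eigenvectors $\xi_k$ converge to some $\xi$. Fix a realization for which Lemma \ref{lem:inf} holds for all the environments $\w^{Z_k}$, and Lemma \ref{lem:UI} holds for $\w$. The latter is possible by Proposition \ref{prop:L}.

Suppose that $\lambda_1^n\le M$ along a subsequence, and let $u_n\ge0$ be the normalized principal eigenfunctions. By Lemma \ref{lem:UI} there is $t$ with $\|u_n\wedge t\|_2\ge1/2$ for large $n$. So along a further subsequence, $u_n\wedge t$ has a weak-$*$ limit $u\ne0$ supported in $\overline Q$. Let $\phi\in C_c^\infty(\Rd)$. Apply Lemma \ref{lem:inf} in the environment $\w^{Z_k}\le\w$ with $g=\pm\alpha_k^{-1/2}\phi\,\xi_k$. This gives
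\[
2\alpha_k^{1/2}\Big|\int u\;\xi_k\cdot\nabla\phi\Big|\le M+\int\phi^2 .
\]
Letting $k\to\infty$, we see that $\xi\cdot\nabla u=0$ on $\Rd$ in the sense of distributions. Since $u$ has compact support, $u=0$. This is a contradiction.
\end{proof}

\begin{thebibliography}{ABDH13}
\bibitem[ABDH13]{ABDH13} S.~Andres, M.~T. Barlow, J.-D. Deuschel, and B.~M. Hambly. Invariance principle for the random conductance model. \emph{Probab. Theory Relat. Fields}, 156:535--580, 2013.
\bibitem[ADS16]{ADS16} S.~Andres, J.-D. Deuschel, and M.~Slowik. Harnack inequalities on weighted graphs and some applications to the random conductance model. \emph{Probab. Theory Relat. Fields}, 164:931--977, 2016.
\bibitem[AP96]{AP96} P.~Antal and A.~Pisztora. On the chemical distance for supercritical Bernoulli percolation. \emph{Ann. Probab.}, 24:1036--1048, 1996.
\bibitem[BCKW21]{BCKW21} M.~Biskup, X.~Chen, T.~Kumagai, and J.~Wang. Quenched invariance principle for a class of random conductance models with long-range jumps. \emph{Probab. Theory Relat. Fields}, 180:847--889, 2021.
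\bibitem[BD10]{BD10} M.~T. Barlow and J.-D. Deuschel. Invariance principle for the random conductance model with unbounded conductances. \emph{Ann. Probab.}, 38:234--276, 2010.
\bibitem[BD26]{BD26} A.~Bou-Rabee and P.~Dario. Quantitative homogenization for the critical long-range random conductance model. Preprint, arXiv:2604.21143, 2026.
\bibitem[BH23]{BH23} Y.~Bokredenghel and M.~Heida. Quenched homogenization of infinite range random conductance model on stationary point processes. WIAS Preprint 3017, 2023.
\bibitem[Bis11]{Bis11} M.~Biskup. Recent progress on the random conductance model. \emph{Probab. Surveys}, 8:294--373, 2011.
\bibitem[BKM15]{BKM15} O.~Boukhadra, T.~Kumagai, and P.~Mathieu. Harnack inequalities and local central limit theorem for the polynomial lower tail random conductance model. \emph{J. Math. Soc. Japan}, 67:1413--1448, 2015.
\bibitem[CGW26]{CGW26} X.~Chen, C.~Gu, and J.~Wang. Quantitative stochastic homogenization for long-range random walks with critical jump index. Preprint, arXiv:2604.21162, 2026.
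\bibitem[CS13]{CS13} N.~Crawford and A.~Sly. Simple random walk on long-range percolation clusters II: scaling limits. \emph{Ann. Probab.}, 41:445--502, 2013.
\bibitem[Fag23]{Fag23} A.~Faggionato. Stochastic homogenization of random walks on point processes. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.}, 59:662--705, 2023.
\bibitem[FHS19]{FHS19} F.~Flegel, M.~Heida, and M.~Slowik. Homogenization theory for the random conductance model with degenerate ergodic weights and unbounded-range jumps. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.}, 55:1226--1257, 2019. Numbering as in arXiv:1702.02860.
\bibitem[Fle18]{Fle18} F.~Flegel. Localization of the principal Dirichlet eigenvector in the heavy-tailed random conductance model. \emph{Electron. J. Probab.}, 23, 2018. arXiv:1608.02415.
\bibitem[Gri99]{Gri99} G.~Grimmett. \emph{Percolation}. Springer, second edition, 1999.
\bibitem[Haj96]{Haj96} P.~Haj{\l}asz. Sobolev spaces on an arbitrary metric space. \emph{Potential Anal.}, 5:403--415, 1996.
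\bibitem[LP16]{LP16} R.~Lyons and Y.~Peres. \emph{Probability on Trees and Networks}. Cambridge University Press, 2016.
\bibitem[MS26]{MS26} D.~Mitsche and C.~Scali. Mixing time and isoperimetry of long-range percolation in the diffusive regime. Preprint, arXiv:2610.11808, 2026.
\bibitem[NSS17]{NSS17} S.~Neukamm, M.~Sch\"affner, and A.~Schl\"omerkemper. Stochastic homogenization of nonconvex discrete energies with degenerate growth. \emph{SIAM J. Math. Anal.}, 49:1761--1809, 2017.
\end{thebibliography}
\end{document}
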